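\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sn}{\mathrm{sp}}
\newcommand{\dk}{\mathrm{dk}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

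\title[Schur indices of strongly real simple groups]{Rational Schur indices of strongly real finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible complex representation of $\gO^{\pm}(n,\F_q)$ or $\SO^{\pm}(n,\F_q)$ for any $q$, and of $\Sp(2n,\F_q)$ for $q$ even, can be written over the field generated by its character. We also show that each irreducible character $\chi$ of a strongly real finite simple group is afforded over the real number field $\Q(\chi,\sqrt d)$. Here $d=5$ for $J_2$, $d=q$ for three classical families with $q\equiv 1 \pmod 4$, and $d=1$ otherwise. This strengthens Vinroot's theorem that these characters are afforded over $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be an irreducible complex character of a finite group $G$, and let $\Q(\chi)$ be the field generated by its values. Any field over which $\chi$ is afforded contains $\Q(\chi)$. The \emph{Schur index} $m_\Q(\chi)$ is the least $m$ such that $m\chi$ is afforded over $\Q(\chi)$. The group $G$ is \emph{totally orthogonal} if each $\chi$ is afforded over $\R$, and \emph{strongly real} if each element is a product of two elements of order at most $2$. Vinroot \cite{V18} proved that these two properties are equivalent for finite simple groups.

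Total orthogonality describes the algebra $\Q G$ only at the infinite places. We treat the finite places as well, and so replace $\R$ by an explicit number field. For a finite simple group $G$, put $d(G)=q$ if $q\equiv 1\pmod 4$ and $G$ is one of
$$\PSp(2n,\F_q)\ (n\ge 2),\qquad \Omega(2n+1,\F_q)\ (n\ge 5),\qquad \POm^+(4m,\F_q)\ (m\ge 3).$$
Put $d(J_2)=5$, and $d(G)=1$ in all other cases.

\begin{thm}[Theorem \ref{Simple}]
A finite simple group $G$ is strongly real if and only if, for every $\chi\in\Irr(G)$, the field $\Q(\chi,\sqrt{d(G)})$ is real and $\chi$ is afforded over it.
\end{thm}

In particular, all Schur indices of a strongly real simple group of Lie type are $1$ when $q$ is even or a square. The square root cannot be dropped in general. It is needed for $J_2$, and for $\PSp(4,\F_q)$ when $q\equiv5\pmod{24}$ (Proposition \ref{Sharp}). We do not determine exactly which members of the three families need it. The main ingredient is the following result, which also covers groups that are not real.

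\begin{thm}[Theorem \ref{Classical}]
All irreducible characters of $\gO^\pm(n,\F_q)$ and $\SO^\pm(n,\F_q)$, for all $n$ and $q$, and of $\Sp(2n,\F_q)$ for $q$ even, have Schur index $1$ over $\Q$.
\end{thm}

The earlier work is as follows. The real simple groups were listed by Tiep and Zalesski \cite{TZ}, and the proof that they are all strongly real was finished in \cite{VG,Ra}. The Frobenius--Schur indicators of the classical groups above were found by Gow \cite{Go85} and Taylor and Vinroot \cite{TV} for $q$ odd, and by Vinroot \cite{V17,V18} for $q$ even. The later papers \cite{TrV,KTV} study indicators and real classes of further exceptional and orthogonal groups. Over $\Q$, Schur indices are known for $\GL(n,\F_q)$ and $\SL(n,\F_q)$ \cite{Ze,Tu01}, for unipotent characters of classical groups \cite{Lu02,Ge03}, for sporadic groups \cite{Fe}, and for several families of small rank (see \cite{Ja,Pr} and \cite[Section 3]{TrV}). We know of no earlier determination for all characters of orthogonal or symplectic groups of unbounded rank. Our argument involves no count of involutions, and does not use the results of \cite{Go85,V17,V18}.

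The paper is arranged as follows. In Section \ref{Prelim} we attach a Brauer class to a character fixed by a twisted Galois action. This is in the spirit of Turull's Clifford theory \cite{Tu94}, and extends the twisted indicator of Kawanaka and Matsuyama \cite{KM}. A form of the Brauer--Witt reduction then shows that the class can be computed in the centralizer of an element of odd order. Section \ref{Semi} treats the linear and unitary factors of these centralizers. It uses multiplicity one in generalized Gelfand--Graev characters, a tool applied to Schur indices by Ohmori \cite{Oh96} and Geck \cite{Ge05}. The point here is that these characters inherit a twisted rational structure from a Weil representation. Section \ref{Unip} treats unipotent elements, and Section \ref{Induction} carries out an induction on the dimension. The theorems are deduced in Section \ref{Main}.

\section{Preliminaries}\label{Prelim}

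\subsection{Orthogonal and symplectic groups}
Let $q$ be a power of a prime $p$. Let $V$ be an $\F_q$-space with a non-degenerate form $(\cdot,\cdot)$, which is either a symplectic form or the polarization of a quadratic form $Q$. Since $\gO(2n+1,\F_q)\cong\Sp(2n,\F_q)$ for $q$ even, this covers all of our groups. Let $\dk:\gO(V)\to\Z/2$ be the Dickson invariant, with kernel $\SO(V)$.

For $q$ odd, put $q^*=(-1)^{(q-1)/2}q$. Let $\sn:\gO(V)\to\F_q^\times/\F_q^{\times2}=\Z/2$ be the spinor norm, so that $\Omega(V)=\SO(V)\cap\ker(\sn)$. We use three standard properties.
\begin{itemize}
\item[(S1)] The map $\sn$ is additive over orthogonal sums. Multiplying $Q$ by a non-square replaces $\sn$ by $\sn+\dk$.
\item[(S2)] Suppose $g$ preserves each summand of $V=(V_+\oplus V_-)\perp V_0$, with $V_\pm$ totally singular. Then $\sn(g)$ is the sum of $\sn(g|V_0)$ and the square class of $\det(g|V_+)$.
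\item[(S3)] If $\dim V\ge2$, then $\sn$ is non-trivial on each maximal torus of $\SO(V)$.
\end{itemize}
For a class function $\theta$ and a homomorphism $\nu$ to $\Z/2$, we write $\theta^\nu=(-1)^\nu\theta$.

\subsection{Schur indices and semilinear models}\label{Models}
We use the basic facts in \cite[Chapter 10]{Is}. In particular, $m_\Q(\chi)$ divides the multiplicity of $\chi$ in any character afforded over $\Q(\chi)$, and $m_\Q(\chi)\le2$ if $\chi$ is real-valued (Brauer--Speiser).

Let $L=\Q(\zeta_N)$, where $N$ is divisible by $4p$ and by the orders of the finitely many groups whose characters occur in a given argument. Let $\Gamma$ be a $2$-subgroup of $\Gal(L/\Q)$ with fixed field $K$, and write $\gamma(\zeta_N)=\zeta_N^{k(\gamma)}$. Suppose that $m_\Q(\chi)\le2$ and $\Q(\chi)\subseteq K_0\subseteq L$. To show that $\chi$ is afforded over $K_0$, we take $\Gamma$ to be the Sylow $2$-subgroup of $\Gal(L/K_0)$. As $[K:K_0]$ is odd, it is then enough to afford $\chi$ over $K$.

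Fix a homomorphism $\kappa:\Gamma\to\Z/2$. A \emph{$\Gamma$-extension} of $G$ is a group $\hat G$ with a surjection $a\mapsto\gamma_a$ onto $\Gamma$ with kernel $G$, together with a homomorphism $\nu:\hat G\to\Z/2$. We write $k(a)$ and $\kappa(a)$ for the values at $\gamma_a$. The formula
\begin{equation}\label{Action}
(a*\theta)(g)=(-1)^{\kappa(a)\nu(g)}\,\theta(a^{-1}g^{k(a)}a)
\end{equation}
defines a linear action of $\Gamma$ on class functions of $G$. It permutes $\Irr(G)$ and preserves the form $\langle\theta,\theta'\rangle=|G|^{-1}\sum_g\theta(g)\theta'(g^{-1})$. The word \emph{invariant} refers to this action. The signs serve to pass to subgroups of index $2$.

A \emph{model} is a finite-dimensional $L$-space with $\gamma_a$-semilinear bijections $\rho(a)$, for $a\in\hat G$, such that
$$\rho(a)\rho(b)=(-1)^{\kappa(a)\nu(b)}\,\alpha(\gamma_a,\gamma_b)\,\rho(ab)$$
for a normalized $2$-cocycle $\alpha$. Its \emph{class} is that of $\alpha$ in $H^2(\Gamma,L^\times)\subseteq\mathrm{Br}(K)$, written additively. Its \emph{character} is that of the representation $\rho|_G$, and is invariant. A \emph{plain model} is a semilinear action of $\hat G$, that is, a model for $\nu=0$ and $\alpha=1$. When $\nu=0$, a model of class $0$ can be rescaled to a plain one.

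Let $\chi\in\Irr(G)$ be invariant. Choosing a semilinear intertwiner for each coset of $G$ gives a model of $\chi$, by Schur's Lemma. Its class $[\chi]$ is independent of the choices. For $\nu_0:\Gamma\to\Z/2$, let $\kappa\cup\nu_0$ be the class of the cocycle $(-1)^{\kappa(\gamma)\nu_0(\gamma')}$. If $\kappa$ and $\nu_0$ cut out $K(\sqrt b)$ and $K(\sqrt{b'})$, this is the class of the quaternion algebra $(b,b')_K$.

\begin{lemma}\label{Basic}
Let $\chi\in\Irr(G)$ be invariant.
\begin{itemize}
\item[(i)] Let $\pi:\hat H\to\hat G$ be a homomorphism compatible with $\nu$ and with the maps to $\Gamma$. If a character $\theta$ of $H$ has a model of class $\alpha'$, and $\langle\chi\circ\pi,\theta\rangle$ is odd, then $[\chi]=\alpha'$.
\item[(ii)] For a fibre product $\hat G_1\times_\Gamma\hat G_2$ with $\nu=\nu_1+\nu_2$, an irreducible character $\chi_1\otimes\chi_2$ is invariant if and only if both factors are. In that case $[\chi_1\otimes\chi_2]=[\chi_1]+[\chi_2]$.
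\item[(iii)] Adding $\nu_0:\Gamma\to\Z/2$ to $\nu$ adds $\kappa\cup\nu_0$ to the class of each model.
\item[(iv)] If $\hat G=G\rtimes\Gamma$, $\nu(\Gamma)=0$, and $\chi$ is linear, then $[\chi]=0$.
\item[(v)] If $\hat G=G\times\Gamma$, and $\kappa=0$ or $\nu=0$, then the invariant characters are the $K$-valued ones, and $[\chi]=0$ if and only if $\chi$ is afforded over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $(M,\rho)$ and $(M',\rho')$ be models of $\chi$ and $\theta$. The semilinear operator $f\mapsto\rho(\pi a)f\rho'(a)^{-1}$ on $\mathrm{Hom}_H(M',M)$ depends only on $\gamma_a$. These operators multiply with a cocycle of class $[\chi]-\alpha'$. Taking determinants shows that this class is killed by the odd number $\langle\chi\circ\pi,\theta\rangle$. It is also killed by $|\Gamma|$, so it is $0$. For (ii) take the tensor product of models. Statement (iii) is immediate, (iv) follows from (i) with $\hat H=\Gamma$, and (v) is Galois descent.
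\end{proof}

For $q$ odd, let $\epsilon(\gamma)\in\Z/2$ be the square class of $k(\gamma)$ in $\F_q^\times$. Then $\epsilon$ cuts out $K(\sqrt{q^*})$. Let $2^r\ge4$ be the $2$-part of $q^*-1$.

\begin{lemma}\label{Arith}
Let $q$ be odd. Let $\ell$ be $1$, or an odd prime other than $p$ modulo which $q^*$ is a square, and assume $2^r\ell\mid N$. If $\kappa(\gamma)=0$ whenever $k(\gamma)\in\langle-1,q\rangle$ modulo $2^r\ell$, then $\kappa\cup\epsilon=0$.
\end{lemma}

\begin{proof}
We may assume that $q$ is an odd power of $p$, as otherwise $\epsilon=0$. The map $\kappa$ cuts out a field $K(\sqrt b)\subseteq K(\zeta_{2^r\ell})$. We check that $(b,q^*)_K$ splits at each place $v$.

If $v\nmid 2p\ell\infty$, both quadratic extensions are unramified. If $v\mid\ell$, then $q^*$ is a square in $K_v$. If $v\mid\infty$ or $v\mid p$, the decomposition group in $\Gal(K(\zeta_{2^r\ell})/K)$ is a $2$-subgroup of $\langle-1\rangle$ or of $\langle p\rangle$. It therefore lies in $\langle-1,q\rangle$, and $b$ is a square in $K_v$.

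Let $v\mid2$. If $r\ge3$, then $q^*$ is a square in $\Q_2$. If $r=2$, then $\sqrt b$ lies in the compositum of $K_v(\sqrt{-1})$ with an unramified extension, so $b$ is a unit times a square. It is then a norm from the unramified extension $K_v(\sqrt{q^*})$.
\end{proof}

From now on we use the following $\Gamma$-extensions of the classical groups, and an associated class $\cc$.
\begin{itemize}
\item For $G=\gO(V)$, let $\hat G=G\times\Gamma$. If $q$ is odd, put $\nu=\sn$ and $\cc=\kappa\cup\epsilon$. If $q$ is even, put $\nu=0$ and $\cc=0$.
\item For $G=\Sp(V)$, let $\hat G$ consist of the pairs $(g,\gamma)$ such that $g$ is a similitude with multiplier $k(\gamma)\in\F_p^\times$. Put $\nu=0$ and $\cc=0$.
\end{itemize}
The second definition extends the skew-symplectic twist used in \cite{V05}.

\subsection{Reduction to centralizers}
Let $\cO$ be the localization of $\Z[\zeta_N]$ at a prime over $2$. If $H$ has odd index in a group $C$, then $\beta=\Ind_H^C(1)$ takes odd values on $2$-elements. Define $P\in\Z_{(2)}[t]$ by $tP(t)=1-\prod_v(1-t/v)$, where $v$ runs over the odd values of $\beta$. Then $P(\beta)=1/\beta$ on $2$-elements. Taking $H$ to be a Sylow $2$-subgroup, we see that the characteristic function $\mathbf e_C$ of the $2$-elements is a $\Z_{(2)}$-combination of permutation characters.

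For $x\in G$ of odd order, with $C=C_G(x)$, put
$$\langle\theta,\theta'\rangle_x=\frac1{|C|}\sum_{g\in C}\mathbf e_C(x^{-1}g)\,\theta(g)\,\theta'(g^{-1}).$$
As $x$ is central in $C$, the function $g\mapsto\mathbf e_C(x^{-1}g)$ is an $\cO$-combination of characters. So $\langle\theta,\theta'\rangle_x\in\cO$ for virtual characters $\theta,\theta'$. The sum of these numbers over the classes of elements of odd order is $\langle\theta,\theta'\rangle$. For any $\Gamma$-extension $\hat G$, put
$$\hat C(x)=\{a\in\hat G\mid axa^{-1}=x^{k(a)}\}.$$

\begin{lemma}\label{Reduce}
Let $\theta,\theta'$ be invariant virtual characters with $\langle\theta,\theta'\rangle$ odd. Then there is an $x\in G$ of odd order with the following properties.
\begin{itemize}
\item[(i)] $\langle\theta,\theta'\rangle_x$ is a unit of $\cO$, and $\hat C(x)$ maps onto $\Gamma$.
\item[(ii)] Let $\hat D\le\hat G$ and $D=\hat D\cap G$. Suppose that $x\in D$, that $\hat D\cap\hat C(x)$ maps onto $\Gamma$, and that $[C_G(x):C_D(x)]$ is odd. Then $\langle\theta'|_D,\eta\rangle$ is odd for some invariant $\eta\in\Irr(D)$.
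\end{itemize}
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the classes of elements of odd order through $x\mapsto a^{-1}x^{k(a)}a$, and $\langle\theta,\theta'\rangle_x$ is constant on orbits. Non-trivial orbits have even length. So some fixed class contributes a unit, which gives (i).

For (ii), take $C=C_G(x)$ and $H=C_D(x)$, with $\beta$ and $P$ as above. The function $\xi(h)=\mathbf e_H(x^{-1}h)P(\beta(h))\theta(h)$ is an $\cO$-combination of characters of $H$. It is invariant for $\hat D\cap\hat C(x)$, and Frobenius reciprocity gives $\langle\xi,\theta'|_H\rangle=\langle\theta,\theta'\rangle_x$. Write $\Ind_H^D(\xi)=\sum_\eta b_\eta\eta$ with $b_\eta\in\cO$. Then $\sum_\eta b_\eta\langle\eta,\theta'|_D\rangle$ is a unit, and its terms are constant on $\Gamma$-orbits. So the term of some invariant $\eta$ is a unit.
\end{proof}

If $\chi\in\Irr(G)$ is invariant and $\chi^\nu\ne\chi$, we may take $\theta=\chi$ and $\theta'=\chi-\chi^\nu$. After replacing $\eta$ by $\eta^\nu$ if necessary, (ii) then gives an invariant $\eta$ with
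\begin{equation}\label{Refined}
\langle\chi|_D,\eta\rangle\text{ odd}\quad\text{and}\quad\eta^\nu\ne\eta.
\end{equation}

\section{Centralizers of semisimple elements}\label{Semi}

Let $G=G(V)$ be $\gO(V)$ or $\Sp(V)$. Let $s\in G$ have odd prime order $\ell\neq p$, and assume that $\hat C(s)$ maps onto $\Gamma$. Put $V_0=\ker(s-1)$. Then $V_0^\perp$ is a module for $R=\F_q[t]/(1+t+\dots+t^{\ell-1})$, with $t$ acting as $s$. The algebra $R$ has an involution $\bar t=t^{-1}$ and automorphisms $\sigma_\gamma(t)=t^{k(\gamma)}$. The unit $\delta=t-t^{-1}$ satisfies $\bar\delta=-\delta$.

Write $R$ as a product of minimal factors $E$ stable under the involution and all $\sigma_\gamma$. Then $V_0^\perp$ is the orthogonal sum of the corresponding modules $W$, and
\begin{equation}\label{Fibre}
\hat C(s)\text{ is the fibre product over $\Gamma$ of $\hat G(V_0)$ and the groups $\hat C_W$.}
\end{equation}
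Here $\hat C_W$ consists of those $(g,\gamma)\in\hat G(W)$ for which $g$ is $\sigma_\gamma$-semilinear.

Fix $E$ with $W\ne0$. Since $\hat C(s)$ maps onto $\Gamma$ and the form is non-degenerate, $W$ is free over $E$. It has a hermitian form, linear in the first variable, such that $(v,w)$ is $\Tr_{E/\F_q}\langle v,w\rangle$ in the orthogonal case and $\Tr_{E/\F_q}(\delta\langle v,w\rangle)$ in the symplectic case. Thus $\hat C_W$ is a $\Gamma$-extension of $\GU(W)$. For $q$ even, an $s$-invariant quadratic form on $W$ is determined by its polarization, because $Q(sv-v)=(sv,v)$. So semilinear isometries of $\langle\cdot,\cdot\rangle$ preserve $Q$ in every characteristic.

We have $E=\prod E_i$, where the $E_i$ are the minimal factors stable under the involution, and $\Gamma$ permutes them transitively. If $q$ has order $2d$ modulo $\ell$, then $E_i=\F_{q^{2d}}$. If $q$ has odd order $d$, then $E_i=\F_{q^d}\times\F_{q^d}$. Accordingly $\GU(W)=\prod\GU(W_i)$ is a product of unitary or general linear groups. Let $F\subset E$ be the fixed ring of the involution, and let $E^1=\prod E_i^1$ be the group of $a$ with $a\bar a=1$. Each $E_i^1$ is cyclic of order $q^d\pm1$, a multiple of $\ell$.

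If $\gamma$ stabilizes $E_i$, then $k(\gamma)\equiv\pm q^j\pmod\ell$ for some $j$, and $\sigma_\gamma$ acts on $E_i^1$ as the power $\pm q^j$. So a character of $E_i^1$ of order $\ell$ is invariant under the stabilizer of $E_i$, where we take $\nu=0$. Transporting it to the other factors gives a character $\lambda=\bigotimes\lambda_i$ of $E^1$ which is invariant for $E^1\rtimes\Gamma$, with each $\lambda_i$ of order $\ell$.

\subsection{Weil characters}
Let $X$ be a free non-degenerate hermitian $E$-module of rank $n\ge2$. Let $\hat\GU(X)$ be the group of pairs $(g,\gamma)$ such that $g$ is $\sigma_\gamma$-semilinear and $\langle gv,gw\rangle=\sigma_\gamma\langle v,w\rangle$. The \emph{Weil character} of $\GU(X)$ is $\varpi=\bigotimes\varpi_i$. In the linear case, $\varpi_i$ is the permutation character of $\GL(n,\F_{q^d})$ on vectors. In the unitary case,
$$\varpi_i(g)=(-1)^n(-q^d)^{\dim_{E_i}\ker(g-1)},$$
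which is a character for all $q$ by G\'erardin \cite{Ger}. In both cases $\varpi_i$ has exactly one non-trivial irreducible constituent with each central character on $E_i^1$. The formulas also show that a character of the diagonal subgroup $(E_i^1)^n$ with no trivial coordinate occurs exactly once in $\varpi_i$.

\begin{lemma}\label{Weil}
The character $\varpi$ has a plain model for $\hat\GU(X)$.
\end{lemma}

\begin{proof}
Take $\nu=0$. An orthonormal basis gives a subgroup $(E^1)^n\rtimes\Gamma$. For an irreducible constituent $\eta=\bigotimes\eta_i$ of $\varpi$, define a character $\theta=\bigotimes\theta_i$ of $(E^1)^n$ as follows. If $\eta_i=1$, let $\theta_i=1$. Otherwise let
$$\theta_i=(\lambda_i,\dots,\lambda_i,\lambda_i^{\pm1},\lambda_i'),$$
where $\lambda'_i$ makes the product of the coordinates equal to the central character of $\eta_i$. We use the sign $+$ unless this makes $\lambda_i'$ trivial. Since $\lambda_i^2\ne1$, no coordinate is then trivial. Hence $\theta$ occurs once in $\eta$.

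The rule $\eta\mapsto\theta$ commutes with $\Gamma$, so $\theta$ is invariant under the stabilizer $\Gamma_\eta$. By Lemma \ref{Basic}(i) and (iv), applied to $\Gamma_\eta$, the character $\eta$ has a plain model for the preimage of $\Gamma_\eta$. Inducing this semilinear module gives a plain model of the sum of the $\Gamma$-orbit of $\eta$. Finally, $\varpi$ is invariant, so it is a sum of such orbit sums.
\end{proof}

Now let $Y$ be a free non-degenerate hermitian $E$-module, possibly $0$, on which $\Gamma$ acts by $\sigma_\gamma$-semilinear isometries $\varphi_\gamma$. Define the Heisenberg group
$$H=\{(y,z)\in Y\times E\mid z+\bar z+\langle y,y\rangle=0\},$$
$$(y,z)(y',z')=(y+y',\,z+z'-\langle y',y\rangle).$$
On the central subgroup $Z=\{(0,z)\}$, put $\psi(z)=\zeta_p^{\Tr_{F/\F_p}(\delta z)}$. The resulting commutator pairing on $Y$ is non-degenerate. So $H$ has a unique irreducible character $\omega_Y$ over $\psi$, of degree $|Y|^{1/2}$.

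The group $E^\times\rtimes\Gamma$ acts on $H$ by $(a,\gamma):(y,z)\mapsto(a\varphi_\gamma y,\,a\bar a\,\sigma_\gamma z)$. Put
$$\hat A=\{(a,\gamma)\in E^\times\rtimes\Gamma\mid \delta a\bar a=k(\gamma)\,\sigma_\gamma(\delta)\}.$$
This is the stabilizer of $\psi$ for the action \eqref{Action} with $\nu=0$. It is a $\Gamma$-extension of $E^1$, since the norm $E^\times\to F^\times$ is onto.

\begin{lemma}\label{Heis}
The character $\Ind_H^{H\rtimes E^1}(\omega_Y)$ has a plain model for $H\rtimes\hat A$.
\end{lemma}

\begin{proof}
Let $X=Y\perp(Ev_+\oplus Ev_-)$, where $v_+,v_-$ is a hyperbolic pair. We embed $H\rtimes(E^\times\rtimes\Gamma)$ in $\hat\GU(X)$. The element $(y,z)$ acts by
$$v_+\mapsto v_+,\qquad v\mapsto v-\langle v,y\rangle v_+\quad(v\in Y),\qquad v_-\mapsto v_-+y+zv_+.$$
The element $a\in E^\times$ acts on $v_+,Y,v_-$ by $\bar a,1,a^{-1}$. The element $\gamma$ acts semilinearly, extending $\varphi_\gamma$ and fixing $v_\pm$. In a plain model of $\varpi$, the $\psi$-isotypic space of $Z$ is stable under $H\rtimes\hat A$. It remains to compute its character, and for this we may take $E=E_i$.

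The character of $H\rtimes E^\times$ on the sum of the non-trivial $Z$-isotypic spaces is $\varpi'(g)=\varpi(g)-|Z|^{-1}\sum_{z\in Z}\varpi(gz)$. If $g\notin H$, the size of the fixed space of $gz$ does not depend on $z$, so $\varpi'(g)=0$. Non-trivial elements of $Z$ are transvections, and so $\varpi'(1)=|E^\times||Y|^{1/2}$. Also $E^\times$ is transitive on the non-trivial characters of $Z$, with stabilizer $E^1$. It follows that $\varpi'=\Ind_H^{H\rtimes E^\times}(\omega_Y)$, whose $\psi$-isotypic part is as claimed.
\end{proof}

\subsection{Generalized Gelfand--Graev characters}
Take a partition of the rank of $W$. Write $W$ as an orthogonal sum of blocks, one for each part $j$. The block has a basis $w_{j-1},w_{j-3},\dots,w_{1-j}$, where $\langle w_i,w_{i'}\rangle$ is $1$ if $i+i'=0$ and is $0$ otherwise. Give $w_i$ degree $i$. Define a self-adjoint map $f_0$ by $f_0w_i=w_{i-2}$ and $f_0w_{1-j}=0$.

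Let $U_1\le\GU(W)$ consist of the elements $u=1+u_1+u_2+\cdots$, where $u_i$ has degree $i$, and let $U_2$ be the subgroup where $u_1=0$. The group $U_1$ has a unique irreducible character $\omega=\bigotimes\omega_i$ over the linear character $u\mapsto\psi(\tr(f_0u_2))$ of $U_2$, and its degree is $[U_1:U_2]^{1/2}$. Inducing $\omega_i$ to $\GU(W_i)$ gives the generalized Gelfand--Graev character of the partition.

We use Kawanaka's theorem that, in any characteristic, \emph{every irreducible character of a finite general linear or unitary group has multiplicity one in some generalized Gelfand--Graev character}. See \cite[3.2.18, 3.2.24(i)]{Ka} and \cite[Section 4]{CS}.

\begin{proposition}\label{Unitary}
Let $\eta\in\Irr(\GU(W))$ be invariant for $\hat C_W$. If $\cc=0$, then $[\eta]=0$. If $\cc\ne0$, then $4$ divides $\dim_{\F_q}W$ and $[\eta]=\frac14(\dim_{\F_q}W)\,\cc$.
\end{proposition}

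\begin{proof}
Write $\eta=\bigotimes\eta_i$, and choose the partition so that $\omega_1$ occurs once in the restriction of $\eta_1$. Let $W'$ and $W''$ be the sums of the blocks of even size and of odd size, respectively.

\emph{Step 1: a map to a Heisenberg group.} Let $Y$ be the module of $E$-linear maps $W''\to W'$ of degree $1$, extended by $0$ on $W'$. With $*$ denoting the adjoint, put
$$\langle y,y'\rangle=\tr\big((yf_0-f_0y)\,y'^{*}\big).$$
This form is hermitian. No non-zero map of positive degree commutes with $f_0$. So $y\mapsto yf_0-f_0y$ is a bijection onto the maps $W''\to W'$ of degree $-1$, and the form is non-degenerate.

For $u\in U_1$, the equation $u^*u=1$ gives $u_1=y-y^*$ for a unique $y\in Y$, and $u_2+u_2^*=-yy^*-y^*y$. The map $u\mapsto y$ identifies $U_1/U_2$ with $Y$. Put
$$z(u)=\tr(f_0u_2|W'')-\overline{\tr(f_0u_2|W')}.$$
Then $z(u)+\overline{z(u)}=-\langle y,y\rangle$. From $(uu')_2=u_2+u_2'-yy'^*-y^*y'$ we obtain $z(uu')=z(u)+z(u')-\langle y',y\rangle$. So $u\mapsto(y,z(u))$ is a homomorphism $U_1\to H$. On $U_2$ we have $z(u)=\tr(f_0u_2)$, so $\omega_Y$ pulls back to $\omega$.

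\emph{Step 2: the action of $\Gamma$.} Let $\varphi_\gamma$ apply $\sigma_\gamma$ to the coordinates in the chosen basis of $W$. When $G$ is orthogonal and $q$ is odd, we adjust this action so that $\sn(\varphi_\gamma|W'')=0$ for all $\gamma$, as follows.

The $\sigma_\gamma$ form a cyclic $2$-subgroup $\langle\sigma\rangle$ of $(\Z/\ell)^\times$. Suppose that the map $\varphi$ belonging to $\sigma$ has $\sn(\varphi|W'')\ne0$. Then $\sigma\neq 1$, so $\langle\sigma\rangle$ contains the involution. Hence $\prod_{\tau\in\langle\sigma\rangle}\tau(b)=1$ for all $b\in E^1$. By (S1) and (S3), some $b\in E^1$ has non-trivial spinor norm as a scalar on one block of odd size. Replace $\varphi$ by $b\varphi$ on that block. This again defines an action of $\Gamma$.

In all cases the $\varphi_\gamma$ are semilinear isometries which preserve degrees and commute with $f_0$. They act on $Y$ by conjugation.

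For $a\in E^\times$, let $m(a)\in\GU(W)$ act by $(a\bar a)^i$ in degree $2i$ and by $a(a\bar a)^i$ in degree $2i+1$. Conjugation by $m(a)\varphi_\gamma$ sends $(y,z(u))$ to $(a\varphi_\gamma y\varphi_\gamma^{-1},\,a\bar a\,\sigma_\gamma z(u))$. So Step 1 extends to a homomorphism $U_1\rtimes\hat A\to H\rtimes\hat A$. By Lemma \ref{Heis}, the character $\Theta=\Ind_{U_1}^{U_1\rtimes E^1}(\omega)$ has a plain model for $U_1\rtimes\hat A$.

Define $\pi:U_1\rtimes\hat A\to\hat C_W$ to be the inclusion on $U_1$, and put
$$\pi(a,\gamma)=\begin{cases}(m(a)\varphi_\gamma,\gamma)&\text{in the orthogonal case,}\\(a\,m(a)\varphi_\gamma,\gamma)&\text{in the symplectic case.}\end{cases}$$
In the second case, the equation defining $\hat A$ says that the multiplier is $k(\gamma)$. Both $\eta|_{U_1}$ and $\omega$ are invariant under $\hat A$, which is transitive on the factors. So each $\omega_i$ occurs once in the restriction of $\eta_i$. Therefore
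\begin{equation}\label{MultOne}
\langle\eta\circ\pi,\Theta\rangle=\langle\eta|_{U_1},\omega\rangle=1.
\end{equation}
If $G$ is symplectic or $q$ is even, Lemma \ref{Basic}(i) gives $[\eta]=0$. We now assume that $G$ is orthogonal and $q$ is odd.

\emph{Step 3: the spinor norm.} The group $U_1$ has odd order, so $\sn$ vanishes on it. Let $g=m(a)\varphi_\gamma$ with $(a,\gamma)\in\hat A$. Elements of $F^\times$ have square norm from $E$ to $\F_q$. So $\sn(g|W'')=0$, by (S2) and the choice of $\varphi_\gamma$.

The map $f=\delta f_0$ is skew-adjoint, and $gfg^{-1}=k(\gamma)^{-1}f$. For odd $i>0$, the form $(f^iv,w)$ on the part $W'_{(i)}$ of degree $i$ is symplectic, and $g$ multiplies it by $k(\gamma)^i$. Hence $\det(g|W'_{(i)})=k(\gamma)^{i\dim W'_{(i)}/2}$, with dimensions and determinants over $\F_q$. By (S2), $\sn\circ\pi=\frac14(\dim W')\,\epsilon$. Now \eqref{MultOne} and Lemma \ref{Basic}(i) and (iii) give
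$$[\eta]=\tfrac14(\dim W')\,\cc.$$

\emph{Step 4: if $W''\ne0$, then $\cc=0$.} Let $S\cong E^1$ act by scalars on one block of odd size and trivially on the others. Then $\sn$ is non-trivial on $S$. The group $S$ normalizes $U_1$ and fixes $\omega$, and $\pi(\hat A)$ acts on $S$ through the $\sigma_\gamma$.

By \eqref{MultOne}, $\eta|_{U_1S}$ has a unique constituent $\xi$ over $\omega$, and it extends $\omega$. Thus $\xi$ is invariant and has odd degree. The $2$-part $\mu$ of $\det(\xi)|_S$ therefore satisfies
\begin{equation}\label{Mu}
\gamma\circ\mu=(\mu\circ\sigma_\gamma)\,(-1)^{\kappa(\gamma)\sn}\qquad(\gamma\in\Gamma).
\end{equation}

Suppose that $4$ divides $|E_i^1|$. Then $d$ is odd and $|E_i^1|=|(q^*)^d-1|$. So $\mu^{2^r}=1$, and $q^*$ has odd order modulo $\ell$ and is a square there. If $k(\gamma)\equiv\pm q^j\pmod{2^r\ell}$, then $\gamma\circ\mu=\mu\circ\sigma_\gamma$, and \eqref{Mu} gives $\kappa(\gamma)=0$. Lemma \ref{Arith} gives $\cc=0$.

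Otherwise $\mu^2=1$, and \eqref{Mu} gives $\kappa(\gamma)=0$ whenever $k(\gamma)\in\langle-1,q\rangle$ modulo $\ell$. We may assume $\kappa\ne0$. As $\Gamma$ is a $2$-group, $\langle-1,q\rangle$ then has even index in $(\Z/\ell)^\times$, and so consists of squares. Lemma \ref{Arith} applies again.
\end{proof}

\section{Unipotent elements}\label{Unip}

\subsection{Odd characteristic}
In this subsection $q$ is odd. Let $\Pi$ be the quadratic plane $x_1^2+x_2^2$. A Sylow $2$-subgroup $\Delta$ of $\gO(\Pi)$ is dihedral of order $2^{r+1}$.

\begin{lemma}\label{Wreath}
Every invariant irreducible character $\eta$ has $[\eta]=0$ for each of the following $\Gamma$-extensions.
\begin{itemize}
\item[(i)] $(\Delta\wr S_m)\times\Gamma$, where $\nu$ is the restriction of $\sn$ or $\sn+\dk$ from $\gO(\Pi^m)$.
\item[(ii)] $(\SL(2,\F_q)\wr S_m)\rtimes\Gamma$, where $\nu=0$ and $\gamma$ acts on each factor as conjugation by $\mathrm{diag}(k(\gamma),1)$.
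\end{itemize}
\end{lemma}

\begin{proof}
Let $\cW$ be $S_m$ or the Weyl group of type $B_m$. Suppose that $\hat\cW_0\le\cW\times\Gamma$ maps onto $\Gamma$, and that the kernel $\cW_0$ is a product of reflection subgroups of types $A$ and $B$ on disjoint sets of coordinates. We first show that each invariant $\xi\in\Irr(\cW_0)$ has a plain model. In the lowest degree of $\Q[x_1,\dots,x_m]$ where $\xi$ occurs, it occurs once \cite[Sections 5.4, 5.5]{GP}. This copy $M$ is stable under each $w$ with $(w,\gamma)\in\hat\cW_0$. So $(w,\gamma)\mapsto w\otimes\gamma$ is a plain model on $M\otimes L$.

(i) By (S3), $\Delta$ contains a reflection $h$ with $\nu(h)=0$. Exchanging two planes also lies in $\ker\nu$. So $\Delta\wr S_m=T\rtimes\cW$, where $T$ is a product of cyclic rotation groups and $\cW=\langle h\rangle\wr S_m\le\ker\nu$. Take $\theta\in\Irr(T)$ under $\eta$, and let $\hat\cW_0$ be its stabilizer in $\cW\times\Gamma$ for the action \eqref{Action}. It maps onto $\Gamma$ because $\eta$ is invariant, and its kernel has the required form. The Clifford correspondent of $\eta$ is $tw\mapsto\theta(t)\xi(w)$ for some $\xi\in\Irr(\cW_0)$, and it is invariant for $T\rtimes\hat\cW_0$. Two applications of Lemma \ref{Basic}(i) give $[\eta]=[\xi]=0$.

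(ii) Take $\rho=\bigotimes\rho_i\in\Irr(\SL(2,\F_q)^m)$ under $\eta$, with stabilizer $\hat\cW_0\le S_m\times\Gamma$. The Clifford correspondent is $\tilde\rho\otimes\xi$, where $\cW_0$ permutes the tensor factors in $\tilde\rho$. Let $U$ be the upper unitriangular subgroup of $\SL(2,\F_q)$. All characters of $U$ are invariant.

Each $\rho_i$ contains a character of $U$ exactly once. Indeed, either $\rho_i=1$, or $\rho_i$ occurs in a Gelfand--Graev character, and these are multiplicity free. Let $\theta_i$ be the first such character in a fixed ordering of $\Irr(U)$. It depends only on the $\Gamma$-orbit of $\rho_i$, so $\hat\cW_0$ fixes $\theta=\bigotimes\theta_i$. The $\theta$-isotypic part of $\tilde\rho\otimes\xi$ is an invariant irreducible character of $U^m\rtimes\cW_0$ which restricts to $\xi$. As before, $[\eta]=[\xi]=0$.
\end{proof}

\begin{proposition}\label{OddUnip}
Let $x$ be a unipotent element of $G=\gO(V)$ or $\Sp(V)$. There is a subgroup $\hat D\le\hat C(x)$ mapping onto $\Gamma$, such that $D=\hat D\cap G$ contains $x$ and has odd index in $C_G(x)$, and such that each invariant $\eta\in\Irr(D)$ satisfies the following.
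\begin{itemize}
\item[(i)] $[\eta]\in\{0,\cc\}$. If $G=\gO(V)$, $\dim V\in\{3,5\}$, and $x\ne1$, then $[\eta]=\cc$.
\item[(ii)] If $G=\gO(V)$ and $\eta^{\sn}\ne\eta$, then $\cc=0$.
\item[(iii)] If $G=\gO(V)$, $\kappa\ne0$, and invariance is defined by $\nu=\dk$ in place of $\sn$, then $\eta^{\dk}=\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p^b$ be the $p$-part of $N$. Put $f=\sum_t t^{-1}x^t\in\F_q[x]$, where $t$ runs over the subgroup of order $p-1$ in $(\Z/p^b)^\times$. This subgroup contains $-1$ and each $k(\gamma)$. We have $f\equiv1-x$ modulo $(x-1)^2$, so $\F_q[f]=\F_q[x]$. The substitution $x\mapsto x^t$ sends $f$ to $tf$. Hence $f$ is skew-adjoint, and $\hat C(x)$ is defined by $gfg^{-1}=k(\gamma)f$.

By \cite[IV.2]{SS}, $V$ is an orthogonal sum of spaces $B_j\otimes M_j$. Here $B_j=\F_q[f]/(f^j)$, and $(f^i,f^{i'})$ is $(-1)^i$ if $i+i'=j-1$ and is $0$ otherwise. The space $M_j$ has a form of the same kind as $V$ for $j$ odd, and of the other kind for $j$ even. The group $C_G(x)$ is the semidirect product of a normal $p$-subgroup with the product of the isometry groups of the $M_j$.

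Write each symplectic $M_j$ as a sum of hyperbolic planes. Write each orthogonal $M_j$ as the sum of as many copies of $\Pi$ as possible and at most two lines. The resulting subgroups $\SL(2,\F_q)\wr S_m$ and $(\Delta\wr S_m)\times\{\pm1\}^i$ have odd index in the isometry groups \cite{CF}. Let $D$ be the direct product of $\langle x\rangle$ and these subgroups.

For $c\in\F_q^\times$, let $\tau_j(c)$ multiply $f^i\in B_j$ by $c^{\,i-\lfloor j/2\rfloor}$. Its multiplier is $1$ for $j$ odd and $c^{-1}$ for $j$ even. Define $\tau(c)$ on $B_j\otimes M_j$ to be $\tau_j(c)\otimes\tau'_j(c)$, where $\tau_j'(c)$ is
\begin{itemize}
\item $\mathrm{diag}(c,1)$ on each plane, if $M_j$ is symplectic;
\item the identity, if $M_j$ and $V$ are both orthogonal;
\item the scalar $c$, if $M_j$ is orthogonal and $V$ is symplectic.
\end{itemize}
Then $\tau(c)f\tau(c)^{-1}=cf$, and $\gamma\mapsto(\tau(k(\gamma)),\gamma)$ embeds $\Gamma$ in $\hat C(x)$. Put $\hat D=D\rtimes\Gamma$.

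For $G=\gO(V)$, define $n\in\Z/2$ by the condition that $\sn(\tau(c))$ is $n$ times the square class of $c$. By (S1) and (S2), $\sn$ is trivial on the symplectic factors, and it restricts to $\sn$ or $\sn+\dk$ on each $\gO(M_j)$. Lemma \ref{Wreath} and Lemma \ref{Basic}(ii)--(iv) now give $[\eta]=n\cc$. For $G=\Sp(V)$ they give $[\eta]=0$. By (S2), $n=1$ for the Jordan types $(3)$, $(5)$, $(3,1,1)$ and $(2,2,1)$. This proves (i).

For (ii), some factor $\eta_0$ of $\eta$, on a group $\Delta\wr S_m$ or $\{\pm1\}$, has $\eta_0^\nu\ne\eta_0$. Invariance says that $\gamma\circ\eta_0=\eta_0^{\kappa(\gamma)\nu}$. The values of $\eta_0$ lie in $\Q(\zeta_{2^r}+\zeta_{2^r}^{-1})$, and $q\equiv\pm1\pmod{2^r}$. So Lemma \ref{Arith} applies with $\ell=1$.

For (iii), the same factors are the only ones on which $\dk$ is non-trivial. Take $\gamma$ with $\kappa(\gamma)=1$, so that $\gamma\circ\eta_0=\eta_0^{\dk}$ for each such factor. For $\{\pm1\}$ this gives $\eta_0=\eta_0^{\dk}$, since $\eta_0$ is rational. The irreducible characters of $\Delta\wr S_m$ are labelled by partition-valued functions on $\Irr(\Delta)$. Galois conjugation moves only non-linear characters of $\Delta$, while twisting by $\dk$ moves only linear ones. If the two operations have the same effect on a label, they both fix it. So again $\eta_0=\eta_0^{\dk}$.
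\end{proof}

\subsection{Even characteristic}
Here we use Lusztig's theorem that \emph{all unipotent characters of the finite symplectic and special orthogonal groups, split or not, are afforded over $\Q$}. See \cite[1.12, 1.13]{Lu02}, and also \cite{Ge03}.

\begin{proposition}\label{EvenUnip}
Let $q$ be even.
\begin{itemize}
\item[(i)] Each character of $\Sp(V)$ or $\SO(V)$ agrees on $2$-elements with a $\Z$-combination of characters afforded over $\Q$.
\item[(ii)] Each character of $\gO(V)$ takes rational values on $2$-elements.
\end{itemize}
\end{proposition}

\begin{proof}
In characteristic $2$, centralizers of semisimple elements in the dual group are Levi subgroups. So each irreducible character is $\pm R_{\mathbf L}^{\mathbf G}(\lambda\xi)$, where $\xi$ is unipotent and $\lambda$ is linear of odd order \cite[13.25, 13.30]{DM}. By the character formula \cite[12.2]{DM}, it agrees on unipotent elements with $\pm R_{\mathbf L}^{\mathbf G}(\xi)$. This is a $\Z$-combination of unipotent characters, which proves (i).

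Let $u\in\gO(V)$ be a $2$-element, and let $k$ be odd. By (i), $gug^{-1}=u^k$ for some $g\in\Sp(V)$. Both $Q$ and $Q\circ g$ are $u$-invariant, so $Q(gw)=Q(w)+(w,v)^2$ for a vector $v$ fixed by $u$. The Arf invariants of these two forms differ by $Q(v)$, and the forms are isometric. Hence $Q(v)=t^2+t$ for some $t\in\F_q$, and we may take $t\ne0$. The map $h(w)=w+t^{-1}(w,v)v$ lies in $\Sp(V)$, commutes with $u$, and satisfies $Q\circ h=Q\circ g$. So $gh^{-1}\in\gO(V)$ conjugates $u$ to $u^k$.
\end{proof}

\section{Characters of orthogonal and symplectic groups}\label{Induction}

\begin{proposition}\label{Class}
Let $G=\gO(V)$ or $\Sp(V)$. Every invariant $\chi\in\Irr(G)$ has $[\chi]\in\{0,\cc\}$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. If $q$ is even, $G=\gO(V)$ and $\chi^{\dk}\ne\chi$, put $\theta=\chi+\chi^{\dk}$. Otherwise put $\theta=\chi$. Let $x$ be given by Lemma \ref{Reduce} with $\theta'=\chi$.

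If $x$ is not unipotent, some power $s$ of $x$ has odd prime order $\ell\ne p$, and $\hat C(x)\le\hat C(s)$. Take $\hat D=\hat C(s)$. By \eqref{Fibre} and Lemma \ref{Basic},
\begin{equation}\label{Sum}
[\chi]=[\eta_0]+\sum_W[\eta_W]
\end{equation}
for invariant irreducible characters $\eta_0$ of $G(V_0)$ and $\eta_W$ of $\GU(W)$. Induction and Proposition \ref{Unitary} finish this case. If $x$ is unipotent and $q$ is odd, we use the group $\hat D$ of Proposition \ref{OddUnip} and part (i) of that result.

There remains the case that $q$ is even and $x=1$. If $G=\gO(V)$, then $\theta$ is induced from $\SO(V)$. So for either group, Proposition \ref{EvenUnip}(i) shows that $\mathbf e_G\theta$ is a $\Z_{(2)}$-combination of characters afforded over $\Q$. Since $\langle\mathbf e_G\theta,\chi\rangle$ is a unit, $\chi$ has odd multiplicity in one of them. Hence $[\chi]=0$.
\end{proof}

The next result allows us to pass from $\gO(V)$ to $\SO(V)$.

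\begin{proposition}\label{Dickson}
If $\chi\in\Irr(\gO(V))$ and $\chi^{\dk}\ne\chi$, then $\chi^{\dk}$ is not a Galois conjugate of $\chi$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\circ\chi=\chi^{\dk}\neq\chi$, with $\dim V$ minimal. Replacing $\gamma$ by an odd power, we may assume that $\Gamma=\langle\gamma\rangle$ is a $2$-group. Then $\chi$ is invariant for $\kappa(\gamma)=1$ and $\nu=\dk$. Apply Lemma \ref{Reduce} to $\chi$ and $\chi-\chi^{\dk}$.

If $x$ is not unipotent, take $\hat D=\hat C(s)$ as above. Since $\dk$ vanishes on each $\GU(W)$, \eqref{Refined} gives $\eta_0\in\Irr(\gO(V_0))$ with $\gamma\circ\eta_0=\eta_0^{\dk}\ne\eta_0$. This contradicts minimality. If $x$ is unipotent and $q$ is odd, \eqref{Refined} contradicts Proposition \ref{OddUnip}(iii). If $q$ is even and $x=1$, then $\chi-\chi^{\dk}=\chi-\gamma\circ\chi$ vanishes on $2$-elements by Proposition \ref{EvenUnip}(ii). This contradicts Lemma \ref{Reduce}(i).
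\end{proof}

\begin{proposition}\label{Small}
Let $q$ be odd, and let $\chi\in\Irr(\gO(V))$ be invariant.
\begin{itemize}
\item[(i)] If $\dim V\in\{3,5\}$, then $[\chi]=\cc$.
\item[(ii)] If $\dim V\in\{3,7,9\}$ and $\chi^{\sn}\ne\chi$, then $[\chi]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{Class} we may assume $\cc\ne0$. We treat the dimensions in increasing order. Apply Lemma \ref{Reduce} with $\theta=\chi$, taking $\theta'=\chi-\chi^{\sn}$ if this is non-zero, and $\theta'=\chi$ otherwise.

Suppose $x$ is not unipotent. By \eqref{Sum} and Proposition \ref{Unitary}, we have $\dim V-\dim V_0=4j$ with $j\ge1$, and $[\chi]=[\eta_0]+j\cc$. In particular $\dim V\ne3$. If $\dim V_0=1$, then $[\eta_0]=0$ by Lemma \ref{Basic}(iv). If $\dim V_0\in\{3,5\}$, then $[\eta_0]=\cc$ by (i). So $[\chi]=\cc$ in dimension $5$, and $[\chi]=2\cc=0$ in dimensions $7$ and $9$.

Suppose $x$ is unipotent. Then $\chi^{\sn}=\chi$, by \eqref{Refined} and Proposition \ref{OddUnip}(ii), so only (i) is at issue. By Proposition \ref{OddUnip}(i), it suffices to exclude $x=1$. Now $\chi$ is induced from a character $\xi$ of $G_0=\ker(\sn)$. If $u\in G_0$ is a $2$-element, then $u$ or $-u$ lies in a maximal torus of $\SO(V)$. By (S3), $u$ commutes with an element outside $G_0$, and so $\chi(u)=2\xi(u)$. Hence $\langle\chi,\chi\rangle_1=2\langle\xi,\xi\rangle_1$, which is not a unit.
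\end{proof}

\section{Main results}\label{Main}

\begin{theorem}\label{Classical}
All irreducible characters of $\gO^\pm(n,\F_q)$ and $\SO^\pm(n,\F_q)$, for all $n$ and $q$, and of $\Sp(2n,\F_q)$ for $q$ even, have Schur index $1$ over $\Q$.
\end{theorem}

\begin{proof}
The groups $\gO(V)$, and $\Sp(V)$ for $q$ even, are real \cite{Wo,Go81,EN}. So their Schur indices are at most $2$. Take $\kappa=0$, and let $\Gamma$ be the Sylow $2$-subgroup of $\Gal(L/\Q(\chi))$. Proposition \ref{Class} gives $[\chi]=0$. By Section \ref{Models}, $m_\Q(\chi)=1$.

Let $\chi_0\in\Irr(\SO(V))$, and let $\chi\in\Irr(\gO(V))$ lie over it. A Galois automorphism fixing $\chi_0$ sends $\chi$ to $\chi$ or $\chi^{\dk}$. By Proposition \ref{Dickson} it fixes $\chi$, so $\Q(\chi)\subseteq\Q(\chi_0)$. The restriction of $\chi$ is thus afforded over $\Q(\chi_0)$, and it contains $\chi_0$ once.
\end{proof}

\begin{theorem}\label{Omega}
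Let $q$ be odd.
\begin{itemize}
\item[(i)] Each $\chi_1\in\Irr(\Omega^\pm(n,\F_q))$ is afforded over $\Q(\chi_1,\sqrt{q^*})$.
\item[(ii)] All Schur indices are $1$ for $\Omega(n,\F_q)$ with $n\in\{3,7,9\}$, for $\Omega^-(4m,\F_q)$, and for $\POm^+(8,\F_q)$.
\item[(iii)] If $q\equiv1\pmod4$, each $\chi_1\in\Irr(\PSp(2n,\F_q))$ is afforded over $\Q(\chi_1,\sqrt q)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\chi_0\in\Irr(\SO(V))$ lie over $\chi_1$. By Theorem \ref{Classical}, $\chi_1$ is afforded over $\Q(\chi_1,\chi_0)$. A Galois automorphism fixing $\chi_1$ sends $\chi_0$ to $\chi_0$ or $\chi_0^{\sn}$. So $m_\Q(\chi_1)\le2$, and $m_\Q(\chi_1)=1$ if $\chi_0^{\sn}=\chi_0$.

Assume then that $\chi_0^{\sn}\ne\chi_0$, so that $\chi_0$ extends $\chi_1$. For a $2$-group $\Gamma$ fixing $\chi_1$, define $\kappa$ by $\gamma\circ\chi_0=\chi_0^{\kappa(\gamma)\sn}$. Let $\chi\in\Irr(\gO(V))$ lie over $\chi_0$. Then
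$$\gamma\circ\chi=\chi^{\kappa(\gamma)\sn+\kappa'(\gamma)\dk}$$
for a homomorphism $\kappa'$, which we take to be $0$ if $\chi^{\dk}=\chi$. By Proposition \ref{Dickson}, $\kappa'$ vanishes on $\ker\kappa$, so $\kappa'$ is $0$ or $\kappa$. By (S1) we may rescale $Q$ to make $\kappa'=0$, and then $\chi$ is invariant. Restrict first to $\SO(V)\times\Gamma$ and then to $\Omega(V)\times\Gamma$. Lemma \ref{Basic}(i) and Proposition \ref{Class} give
\begin{equation}\label{OmegaClass}
[\chi_1]=[\chi_0]=[\chi]\in\{0,\kappa\cup\epsilon\}.
\end{equation}
If $\sqrt{q^*}\in K$, then $\epsilon=0$. This proves (i).

(ii) For $n\in\{3,7,9\}$, the character $\chi$ above extends $\chi_0$, so $\chi^{\sn}\ne\chi$. Then $[\chi_1]=0$ by Proposition \ref{Small}(ii). Next, $\SO^-(4m,\F_q)=\Omega^-(4m,\F_q)\times\{\pm1\}$, so Theorem \ref{Classical} covers $\Omega^-(4m,\F_q)$.

Let $S=\POm^+(8,\F_q)$, and let $\tilde S$ be its group of inner-diagonal automorphisms. Then $\tilde S/S$ is a Klein four-group. Triality permutes the three intermediate groups $S_1,S_2,S_3$ transitively, and one of them is $\SO^+(8,\F_q)/\{\pm1\}$. So the proof of (i) applies to each pair $S<S_i$.

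We may therefore assume that $\chi_1\in\Irr(S)$ extends to each $S_i$. Let $\kappa_i$ be the resulting homomorphisms. Restriction from $\tilde S$ to $S$ is multiplicity free \cite{Lu88}, so $\chi_1$ extends to $\tilde S$. Each $\gamma\in\Gamma$ multiplies this extension by a character of $\tilde S/S$, and hence $\kappa_1+\kappa_2+\kappa_3=0$. If $[\chi_1]\ne0$, then \eqref{OmegaClass} gives $[\chi_1]=\kappa_i\cup\epsilon$ for each $i$. But then $[\chi_1]=3[\chi_1]=0$, a contradiction.

(iii) The group $\PSp(2n,\F_q)$ is real \cite{TZ}, so $m_\Q(\chi_1)\le2$. Take $K\supseteq\Q(\chi_1,\sqrt q)$. Then each $k(\gamma)$ is a square in $\F_q$, and $(g,\gamma)\mapsto(\pm k(\gamma)^{-1/2}g,\gamma)$ maps $\hat G$ onto $\PSp(V)\times\Gamma$. The inflation of $\chi_1$ is invariant, and has class $0$ by Proposition \ref{Class}. By Lemma \ref{Basic}(i), $[\chi_1]=0$.
\end{proof}

\begin{theorem}\label{Simple}
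A finite simple group $G$ is strongly real if and only if, for every $\chi\in\Irr(G)$, the field $\Q(\chi,\sqrt{d(G)})$ is real and $\chi$ is afforded over it.
\end{theorem}

\begin{proof}
The abelian case is clear. By \cite{TZ,VG,Ra}, as summarized in \cite[Theorem 3.1]{TV}, a non-abelian simple group is real if and only if it is strongly real. This gives the ``if'' statement. The same classification lists these groups as follows:
\begin{itemize}
\item $\PSp(2n,\F_q)$ with $q\not\equiv3\pmod4$;
\item $\Omega(2n+1,\F_q)$ with $n\ge3$ and $q\equiv1\pmod4$, and $\Omega(9,\F_q)$ with $q\equiv3\pmod4$;
\item $\POm^-(4m,\F_q)$ with $m\ge2$, $\POm^+(8,\F_q)$, and $\POm^+(4m,\F_q)$ with $m\ge3$ and $q\not\equiv3\pmod4$;
\item ${}^3D_4(q)$, $A_{10}$, $A_{14}$, $J_1$ and $J_2$.
\end{itemize}
For these groups the stated fields are real. The classical groups with $q$ even are covered by Theorem \ref{Classical}. Those with $q$ odd are covered by Theorem \ref{Omega}, where we use $\PSp(2,\F_q)\cong\Omega(3,\F_q)$.

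All Schur indices of ${}^3D_4(q)$ are $1$. This is due to Barry for $q$ odd and to Ohmori \cite[Theorem 3]{Oh03} for $q$ even; see \cite[Section 3]{TrV}. Each irreducible character of $A_n$ occurs once in the restriction of a rational representation of $S_n$, so it has Schur index $1$.

By Feit \cite{Fe}, the only character of $J_1$ or $J_2$ with Schur index greater than $1$ is the character of $J_2$ of degree $336$. It is rational-valued with indicator $1$, so its quaternion algebra can ramify only at the primes $2,3,5,7$ dividing $|J_2|$. None of these primes splits in $\Q(\sqrt5)$. Hence $\Q(\sqrt5)$ splits the algebra.
\end{proof}

We close by showing that $\sqrt q$ is needed in infinitely many cases. The Schur indices of $\Sp(4,\F_q)$ were studied in \cite{Pr}, and we make no claim of novelty for this example.

\begin{proposition}\label{Sharp}
If $q\equiv5\pmod{24}$, then $\PSp(4,\F_q)\cong\Omega(5,\F_q)$ has a rational-valued irreducible character of degree $q^4-1$ with Schur index $2$.
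\end{proposition}

\begin{proof}
Let $T$ be a cyclic maximal torus of $\SO(5,\F_q)$ of order $q^2-1$. Its Weyl group acts by the powers $\pm1,\pm q$. A character $\theta$ of $T$ of order $24$ is in general position, so $\chi_0=\pm R_T(\theta)$ is irreducible of degree $q^4-1$. By (S3), $\chi_0^{\sn}=\pm R_T(\theta^{13})\ne\chi_0$.

A Galois automorphism $\gamma$ fixes $\chi_0$ if $k(\gamma)\equiv\pm1,\pm5\pmod{24}$, and sends it to $\chi_0^{\sn}$ otherwise. So the restriction $\chi_1$ to $\Omega(5,\F_q)$ is irreducible and rational-valued, and $\kappa$ cuts out $K(\sqrt6)$. Take $\Gamma$ to be the Sylow $2$-subgroup of $\Gal(L/\Q)$. By \eqref{OmegaClass} and Proposition \ref{Small}(i), $[\chi_1]$ is the class of $(6,q)_K$. The algebra $(6,q)_\Q$ ramifies at $3$, and $[K:\Q]$ is odd. Hence $[\chi_1]\ne0$.
\end{proof}

\end{document}
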